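\documentclass[12pt,prd]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Exact limits on the energy that escapes from collisions near a Kerr black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Particles colliding near a rotating black hole can return more energy to
infinity than they brought in. The largest known efficiency of one collision,
$(2+\sqrt{3})^{2}$, was obtained at the horizon of the extremal Kerr metric. I
find the exact limit for every spin $a$ and every point of the ergoregion, for
any number of geodesic particles of any masses. It is always below
$(2+\sqrt{3})^{2}$, and the gap closes only as $(1-a/M)^{1/6}$. I also show
that repeated collisions, started by just two test particles, have unbounded
efficiency for every $a>M/\sqrt{2}$. This answers a question left open by Chen,
Wang and Shao.
\end{abstract}

\maketitle

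Ba\~{n}ados, Silk and West noticed that two particles meeting close to the
horizon of an extremal Kerr black hole may have an arbitrarily large centre of
mass energy \cite{ban}. A distant observer measures something else, namely the
Killing energy of the products that manage to escape \cite{ps}. McWilliams
argued that redshift drives this energy to zero at the horizon \cite{mc}.
Zaslavskii showed that it can stay nonzero \cite{zc}, in accord with the bounds
of \cite{old}. Later, Schnittman let one incident particle turn around before
the collision. This raised the efficiency $\eta$, the ratio of escaping to
incident energy, to about 14 \cite{sch}. The value $(2+\sqrt{3})^{2}$ was then
derived in \cite{lp,hom}, in the near-horizon limit of an extremal black hole.

Recently, Chen, Wang and Shao \cite{cws} proved that no finite sequence of
collisions gives $\eta>1$ if $a\leq M/\sqrt{2}$, a spin that had appeared
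earlier for decays \cite{zp}. They also found sharp bounds in regions where
$\eta\leq1$, and examples with $\eta>1$ above the threshold. Two questions
remain about the regime in which energy is actually extracted: (i) how
efficient one collision can be, at a given spin and a given point, (ii) how
efficient a sequence can be. The second is stated as open in \cite{cws}. The
answer to (i) is eq.~(\ref{main}) below, with the consequences
(\ref{global})--(\ref{thr}). The answer to (ii) is that there is no bound.

Let neutral test particles come from infinity along geodesics and react at a
point with Boyer--Lindquist coordinates $(r,\theta)$. I assume only that the
four-momentum is conserved and that all momenta are future-directed, timelike
or null. The label 3 refers to all escaping products together and 4 to all the
others, so $\eta=E_{3}/E_{\rm in}$. Put $M=1$, $0<a\leq1$, and
\[
\epsilon=\sqrt{1-a^{2}},\quad r_{H}=1+\epsilon,\quad
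\Delta_{\rho}=(\rho-1)^{2}-\epsilon^{2},\quad \Delta=\Delta_{r},\quad
\Sigma=r^{2}+a^{2}\cos^{2}\theta .
\]
Outside the ergoregion $E_{4}\geq0$ and $\eta\leq1$. Therefore I take $r>r_{H}$
and $g\equiv g_{tt}=(a^{2}\sin^{2}\theta-\Delta)/\Sigma>0$.

Let $s_{1}$ (upper sign) and $s_{2}$ (lower sign) be the roots $s>r_{H}$ of
\begin{equation}
(s^{2}+a^{2}\cos^{2}\theta)(s-1)=2s\sqrt{\Delta_{s}}
\left(\sqrt{\Delta_{s}}\pm a\sin\theta\right), \label{roots}
\end{equation}
and let $K_{i}=4s_{i}^{2}\Delta_{s_{i}}/(s_{i}-1)^{2}$. These are the radii of
the innermost and outermost spherical photon orbits \cite{teo} that reach the
angle $\theta$. There is one exception. If $a=1$ and
$\sin\theta\geq\sqrt{3}-1$, the first root is absent, and one puts $s_{1}=1$,
$K_{1}=(1+\cos^{2}\theta)^{2}/\sin^{2}\theta$. Define
\begin{equation}
\sinh u_{i}=\sqrt{\frac{g}{\Sigma\Delta}}\,(r-s_{i})
\sqrt{(r+s_{i})^{2}-\frac{K_{i}}{s_{i}}},\quad
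d=\frac{u_{1}-u_{2}}{2},\quad \delta=\max(0,d-2u_{1}). \label{u}
\end{equation}
Then the least upper bound of $\eta$ over all reactions at the given point is
\begin{equation}
\eta_{\ast}(r,\theta)=\frac{\cosh d+1}{\cosh\delta+1}\quad(r\geq s_{1}),
\qquad
\eta_{\ast}(r,\theta)=\frac{\cosh d-1}{\cosh\delta-1}\quad(r\leq s_{1}).
\label{main}
\end{equation}

The derivation consists in replacing the conditions of arrival and escape by
inequalities that are linear in the momentum, and so can be summed over
particles. A linear comparison that gives equal weight to two limiting incident
directions is used in \cite{cws} for the bounds with $\eta\leq1$. What makes
such a comparison sharp at every point, including those with $\eta>1$, is the
convexity expressed by eq.~(\ref{slope}) below.

For a momentum $p$ at the point of collision, write $E=-p_{t}$, $L=p_{\phi}$,
\[
X=(r^{2}+a^{2})E-aL,\qquad Y=\Sigma p^{r},\qquad
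Z=\frac{L}{\sin\theta}-aE\sin\theta=\frac{\Sigma E-X}{a\sin\theta}.
\]
A future-directed momentum has $X>0$. The mass shell and Carter's equation
\cite{car} for the radius $\rho$ along the geodesic read
\begin{gather}
K\equiv\frac{X^{2}-Y^{2}}{\Delta}=Z^{2}+p_{\theta}^{2}+m^{2}\Sigma,
\label{shell}\\
(\rho^{2}+a^{2}\cos^{2}\theta)^{2}\dot{\rho}^{2}=R(\rho)\equiv
[X+(\rho^{2}-r^{2})E]^{2}-\Delta_{\rho}[K+m^{2}(\rho^{2}-r^{2})]. \label{R}
\end{gather}
Completing the square in $X$ turns (\ref{shell}) into
\begin{equation}
T^{2}-V^{2}-E^{2}=g\left(m^{2}+\frac{p_{\theta}^{2}}{\Sigma}\right),\qquad
T=\frac{gX+\Delta E}{a\sin\theta\sqrt{\Delta}},\qquad
V=\sqrt{\frac{g}{\Sigma\Delta}}\,Y, \label{TV}
\end{equation}
with $T>0$ on the future cone. A particle from infinity has $E>0$, and for the
moment I scale its momentum to $E=1$. In the $(X,Y)$ plane it then lies in the
convex domain $\mathcal{D}$ where $X>0$ and $K\geq Z^{2}$. The boundary of
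$\mathcal{D}$ is the hyperbola $T=\cosh u$, $V=\sinh u$, which consists of
photons with $p_{\theta}=0$.

Let us find which points of $\mathcal{D}$ can be reached from infinity. Put
$f(\rho)=(X+\rho^{2}-r^{2})/\sqrt{\Delta_{\rho}}$. An incident particle has
$R\geq0$ for all $\rho\geq r$. If $Y>0$, it has also passed a turning point
$\rho_{t}\in(r_{H},r)$. The mass term in (\ref{R}) changes sign at $\rho=r$,
so for any $m$
\begin{equation}
f(\rho)\geq\sqrt{K}\ \text{ for }\rho\geq r,\qquad
f(\rho_{t})\leq\sqrt{K}\ \text{ if }Y>0. \label{cond}
\end{equation}
The derivative $f^{\prime}(s)$ has the sign of $X_{c}(s)-X$, where
\begin{equation}
X_{c}(s)=r^{2}-s^{2}+\frac{2s\Delta_{s}}{z},\qquad
\frac{dX_{c}}{ds}=\frac{2(z^{3}+\epsilon^{2})}{z^{2}}>0,\qquad z=s-1 .
\label{Xc}
\end{equation}
The function $X_{c}$ grows from $X_{H}=r^{2}-r_{H}^{2}$ to infinity. Hence $f$
is increasing if $X\leq X_{H}$. If $X>X_{H}$, it has a single minimum, at the
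radius $s$ where $X_{c}(s)=X$. There $f^{2}=K_{c}\equiv4s^{2}\Delta_{s}/z^{2}$.
With $x=r-1$ one has $X_{c}^{2}-\Delta K_{c}=Y_{c}^{2}$, where
\begin{equation}
Y_{c}=(r-s)\sqrt{G},\qquad
G=(r+s)^{2}-\frac{K_{c}}{s}=(x+z)^{2}+4x+\frac{4s\epsilon^{2}}{z^{2}}.
\label{Yc}
\end{equation}

Every incident particle with $X>X_{H}$ obeys $Y\leq Y_{c}$. Indeed, let
$s\geq r$. Then $f>f(r)\geq\sqrt{K}$ at all smaller radii, so (\ref{cond})
gives $Y\leq0$ and $K\leq K_{c}$, whence $Y\leq Y_{c}$. Let $s<r$. Then
$Y_{c}>0$, and for $Y>0$ eq.~(\ref{cond}) gives $K\geq K_{c}$, with the same
conclusion. Thus no incident particle lies in the interior of the closed region
\[
\mathcal{B}=\{X\geq X_{H},\ Y\geq Y_{c}(X)\}.
\]
Conversely, consider a photon outside $\mathcal{B}$. The same monotonicity
shows that $f>\sqrt{K}$ for all $\rho>r$. If $Y\geq0$, it also shows that $R$
has a simple zero in $(r_{H},r]$ and is positive beyond it. (For $X<X_{H}$, note
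that $f\to-\infty$ at the horizon and $K\geq Z^{2}>0$.) So this photon does
come from infinity.

The region $\mathcal{B}$ is convex. From $dK_{c}/dX=4s/z$ one finds
$Y_{c}\,dY_{c}/dX=X_{c}-2s\Delta/z=-(r-s)H$, where $H=x+z+2x/z$. Since
$H^{2}=G+4s\Delta/z^{2}$, it follows that
\begin{equation}
\frac{dY_{c}}{dX}=-\frac{H}{\sqrt{G}}=-\left\{1+\frac{4\Delta}
{4\epsilon^{2}+\frac{z^{2}}{1+z}\left[(x+z)^{2}+4x\right]}\right\}^{1/2}.
\label{slope}
\end{equation}
This slope is negative and increases with $z$, as required.

The boundary of $\mathcal{B}$ consists of the curve $Y=Y_{c}(X)$ and a vertical
half-line at $X=X_{H}$. It meets $\mathcal{D}$ in a single arc, of which only
the two ends lie on the hyperbola. To see this, note that
$\sqrt{K_{c}}=\min_{\rho}f$ is a minimum of affine functions of $X$. Therefore
$\sqrt{K_{c}}-|Z|$ is concave. It is positive at $X=\Sigma>X_{H}$, where $Z=0$,
and negative for large $X$, where $K_{c}\approx4X$. Up the half-line, $Z$ is
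constant and $K$ decreases without bound. Hence the boundary leaves
$\mathcal{D}$ exactly once on each side of $X=\Sigma$.

On the curve, the ends are given by $Z=\pm\sqrt{K_{c}}$, which is
eq.~(\ref{roots}). At the foot of the half-line, $K=0$ for $a<1$ and $K=4$ for
$a=1$. So the left end lies on the half-line only if $a=1$ and
$Z=(1+\cos^{2}\theta)/\sin\theta\leq2$, which is the exception stated above. In
all cases the ends are the points $u=u_{1}$ and $u=u_{2}$ of eq.~(\ref{u}).
They have $X_{1}<X_{2}$ and $Y_{1}>Y_{2}$, so $u_{2}<-|u_{1}|$.

Now put $w=(u_{1}+u_{2})/2$ and make the boost
\[
W=T\cosh w-V\sinh w,\qquad U=V\cosh w-T\sinh w .
\]
The chord joining the two ends lies on the line $W=\cosh d$. By convexity, the
arc lies on or below its chord, that is, in $W\leq\cosh d$. The part of
$\mathcal{D}$ with $W>\cosh d$ is therefore a connected set that avoids the
boundary of $\mathcal{B}$. It contains points of $\mathcal{B}$, for instance
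those with $Y=0$ and large $X$. Hence it lies entirely in the interior of
$\mathcal{B}$. So all incident particles belong to the segment between the chord
and the piece $u_{2}\leq u\leq u_{1}$ of the hyperbola.

The photons with $u_{2}<u<u_{1}$ really come from infinity. They too form a
connected set that avoids the boundary of $\mathcal{B}$. If they were inside,
$\mathcal{B}$ would contain the whole hyperbola and, being convex, all of
$\mathcal{D}$. This is impossible, because its boundary passes through the
interior of $\mathcal{D}$.

The symmetry $(t,\phi)\to(-t,-\phi)$ exchanges arrival and escape. It keeps $E$
and $L$ and reverses $Y$. Escaping particles thus lie in the convex hull of the
piece $-u_{1}\leq u\leq-u_{2}$ of the hyperbola. On this piece $W=\cosh(u-w)$
is smallest at $u=\max(w,-u_{1})=w+\delta$. Finally, eq.~(\ref{TV}) gives
$W\geq|E|$ for any particle. Restoring the scale of the momenta and summing
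over particles, one obtains
\[
W_{\rm in}\leq E_{\rm in}\cosh d,\qquad W_{3}\geq E_{3}\cosh\delta,\qquad
W_{4}\geq|E_{4}| .
\]
Both $E$ and $W$ are conserved in the reaction. Therefore
\begin{equation}
\eta\cosh\delta+|1-\eta|\leq\cosh d . \label{key}
\end{equation}
Since $\delta\leq d$ exactly when $r\geq s_{1}$, this gives
$\eta\leq\eta_{\ast}$.

The bound is sharp. Take four massless particles with $p_{\theta}=0$ and
components $(E,W,U)$ equal to
\begin{gather*}
p_{1,2}=E_{1,2}\,(1,\cosh d,\pm\sinh d),\\
p_{3}=\eta_{\ast}(1,\cosh\delta,\sinh\delta),\qquad
p_{4}=(1-\eta_{\ast},|1-\eta_{\ast}|,0).
\end{gather*}
Then $p_{1}+p_{2}=p_{3}+p_{4}$ if $E_{1}+E_{2}=1$ and
$E_{1}-E_{2}=\eta_{\ast}\sinh\delta/\sinh d$. The last number is the smaller of
$\tanh(\delta/2)/\tanh(d/2)$ and its inverse, so both energies are positive when
$u_{1}\neq0$. Carry out this construction with $u_{1}$ slightly decreased and
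$u_{2}$ slightly increased. Then particles 1 and 2 come from infinity, particle
3 escapes, and the efficiency is as close to (\ref{main}) as desired. This
completes the proof of (\ref{main}).

Next, consider the maximum over the point of collision. In the equatorial
plane, $s_{1,2}$ are the radii of the circular photon orbits \cite{bpt},
\[
r_{1,2}=2+2\cos\left[\tfrac{2}{3}\arccos(\mp a)\right].
\]
The limiting photons have $R=(\rho-r_{i})^{2}[(\rho+r_{i})^{2}-K_{i}/r_{i}]$,
while $R(0)=0$ for every equatorial photon. Hence $K_{i}=r_{i}^{3}$, the impact
parameters $b=L/E$ are $b_{1,2}=a\pm r_{1,2}^{3/2}$, and
\begin{equation}
\sinh u_{i}=\frac{r-r_{i}}{r}\sqrt{\frac{(2-r)(r+2r_{i})}{\Delta}}. \label{eq}
\end{equation}

Wherever $\eta_{\ast}>1$, one has
$\eta_{\ast}(r,\theta)\leq\eta_{\ast}(r,\pi/2)$. Indeed, $\mathcal{B}$ does not
depend on $\theta$. Its boundary points beyond the equatorial ends have
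$K<(b-a)^{2}$ and $|b|>a$. As
$Z^{2}-(b-a)^{2}=\cos^{2}\theta\,(b^{2}/\sin^{2}\theta-a^{2})$, they stay
outside $\mathcal{D}$ for all $\theta$. So the interval $[Y_{2},Y_{1}]$ is
largest at the equator, and so is the factor $\sqrt{g/\Sigma\Delta}$. If
$\eta_{\ast}>1$, then $Y_{2}<0<Y_{1}$, and $[u_{2},u_{1}]$ is contained in its
equatorial counterpart. Enlarging this interval enlarges both segments in which
the momenta were chosen above, so it cannot lower $\eta_{\ast}$.

It follows that one collision can extract energy only if $r_{1}<2$, that is,
$a>1/\sqrt{2}$. For these spins the overall limit is
$\eta_{\max}(a)=\sup_{r_{1}<r<2}\eta_{\ast}(r,\pi/2)$. In this range of $r$,
\[
(r-r_{1})^{2}(r+2r_{1})\leq(r-r_{H})^{2}(r+2r_{H})\leq(r+2)\Delta .
\]
The first step holds because $(r-s)^{2}(r+2s)$ decreases in $s$ for $0<s<r$. In
the second, the difference is $2\epsilon(3+\epsilon)(r-r_{H})$. Now (\ref{eq})
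gives $\cosh u_{1}\leq2/r$, and (\ref{main}) gives
$\eta_{\ast}<e^{d-\delta}\leq e^{2u_{1}}$. Thus, for all spins and all
reactions in the ergoregion,
\begin{equation}
\eta<\left(\frac{2+\sqrt{4-r^{2}}}{r}\right)^{2}<\eta_{0}\equiv(2+\sqrt{3})^{2}.
\label{global}
\end{equation}

The value $\eta_{0}$ is approached very slowly. For $\epsilon\to0$ one has
$r_{1}=1+2\epsilon/\sqrt{3}+O(\epsilon^{2})$ and $r_{2}=4+O(\epsilon^{2})$.
Since $\eta_{\ast}<e^{2u_{1}}$, eq.~(\ref{eq}) allows
$\eta_{\ast}\to\eta_{0}$ only if $x\to0$ and $\epsilon/x\to0$. In this regime,
with errors $O(x+\epsilon^{2}/x^{2})$,
\[
u_{1}=\ln(2+\sqrt{3})-\frac{\epsilon}{x},\qquad u_{2}=\ln\frac{x}{18},\qquad
\ln\frac{\eta_{\ast}}{\eta_{0}}=-\frac{2\epsilon}{x}
-\left(2+\frac{2}{\sqrt{3}}\right)\sqrt{x}.
\]
The maximum lies at $x\approx[(3-\sqrt{3})\epsilon]^{2/3}$, and
\begin{equation}
\eta_{\max}=\eta_{0}\left\{1-[36(2+\sqrt{3})]^{1/3}(1-a^{2})^{1/6}
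+O\left((1-a^{2})^{1/3}\right)\right\}. \label{sixth}
\end{equation}
In the opposite limit $a\to1/\sqrt{2}$, one has $r_{1}\to2$ and
$r_{2}\to2+\sqrt{3}$, so $u_{1}\ll|u_{2}|\ll1$. Then
$\eta_{\ast}-1\approx u_{1}|u_{2}|/2\approx\frac{3}{2}\sqrt{3+\sqrt{3}}\,
(r-r_{1})(2-r)$, and
\begin{equation}
\eta_{\max}-1\approx\tfrac{3}{8}\sqrt{3+\sqrt{3}}\,(2-r_{1})^{2}. \label{thr}
\end{equation}
The family constructed in \cite{cws} gains only $\frac{11}{192}(2-r_{1})^{3}$.

Formula (\ref{main}) agrees with the known special cases. Let $a=1$,
$\sin\theta>\sqrt{3}-1$ (the belt found in \cite{hk}) and $r\to1$. Then
$u_{2}\to-\infty$ and $\eta_{\ast}\to e^{2u_{1}}$ with
$\cosh u_{1}=2\sin\theta/(1+\cos^{2}\theta)$. This is the horizon limit of
\cite{lp}, equal to $\eta_{0}$ at the equator. The optimal escaping photon has
$E_{3}=L_{3}/2=\omega_{H}L_{3}$, where $\omega_{H}$ is the angular velocity of
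the horizon, as in \cite{zc}. If instead $a<1$ or $\sin\theta<\sqrt{3}-1$, then
$s_{1}>r_{H}$. As $r\to r_{H}$, the quantity $d$ stays finite and
$e^{\delta}\sim1/\Delta$, so $\eta_{\ast}$ vanishes like $\Delta$. Here the
escaping energy does go to zero, as expected in \cite{mc}. Lastly, for $a=1/2$,
$\theta=\pi/2$ and $r\to2$, one gets
$\eta_{\ast}\to[(Y_{1}-Y_{2})/(3Y_{1}+Y_{2})]^{2}\approx0.2583$, the value
given in \cite{cws}.

I now turn to question (ii). Schnittman's cascade \cite{sch} reuses a photon
that bounces off the centrifugal barrier. It needs a fresh massive particle at
each step, and points of collision that approach an extremal horizon (see also
\cite{bbc}). I keep the bouncing photon but let gravity bring back the massive
particle as well. The collision can then be repeated at a fixed radius, with all
momenta multiplied by the same factor $\lambda>1$ each time.

Let $a>1/\sqrt{2}$, fix $r\in(r_{1},2)$, and let all motion be equatorial.
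Denote by $k_{+}$ and $k_{-}$ the outgoing and ingoing photon momenta at $r$
with $E=1$ and with $b$ slightly above $b_{1}$. They lie outside $\mathcal{B}$.
The photon $k_{-}$ reaches a simple turning point and returns as $k_{+}$, after
a time $t_{\gamma}(b)$ and an angle $\phi_{\gamma}(b)$. Both are continuous. As
$b\to b_{1}$, the time diverges, because the limiting geodesic moves inward
forever. The angle diverges too, because in the part $\rho\leq r<2$ of the
equatorial plane $d\phi/dt$ has a positive lower bound.

Denote by $v_{+}$ and $v_{-}$ the four-velocities of an outgoing and an ingoing
geodesic with specific angular momenta $\ell=+1/2$ and $\ell=-1/2$, which have
a turning point at the same large radius $r_{a}$. Their specific energies obey
$\mathcal{E}^{2}=1-2/r_{a}+O(r_{a}^{-2})$, and for unit mass
\[
\frac{R}{\rho^{4}}=\mathcal{E}^{2}-1+\frac{2}{\rho}
-\frac{\ell^{2}+a^{2}(1-\mathcal{E}^{2})}{\rho^{2}}
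+\frac{2(\ell-a\mathcal{E})^{2}}{\rho^{3}}.
\]
If $1-\mathcal{E}^{2}\leq1/4$ and $\rho\geq1$, the derivative of the right side
with respect to $1/\rho$ is at least 1. Hence the turning point is simple, and
\begin{equation}
R\geq\rho^{4}(1/\rho-1/r_{a})\qquad\text{for }r\leq\rho\leq r_{a}. \label{ball}
\end{equation}

A particle that leaves $r$ with velocity $v_{+}$ thus climbs to $r_{a}$. Let
$\chi$ be the relative rapidity of the two geodesics there; it tends to zero as
$r_{a}\to\infty$. At $r_{a}$ the vector $v_{+}-e^{-\chi}v_{-}$ is null and
future-directed. So the particle can emit a photon, keep the fraction
$e^{-\chi}$ of its mass, and fall back with velocity $v_{-}$. The time
$t_{m}(r_{a})$ and angle $\phi_{m}(r_{a})$ of the round trip are continuous, and
$t_{m}\to\infty$ with $r_{a}$. Since $|d\phi/d\rho|\leq{\rm const}/\sqrt{R}$ for
$\rho\geq r$, eq.~(\ref{ball}) gives $|\phi_{m}|\leq C$ with $C$ independent of
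$r_{a}$.

The photon and the massive particle meet again if
\begin{equation}
t_{m}(r_{a})-t_{\gamma}(b)=0,\qquad
\phi_{\gamma}(b)-\phi_{m}(r_{a})-2\pi n=0 \label{meet}
\end{equation}
for an integer $n$. There are solutions with $r_{a}$ arbitrarily large and $b$
arbitrarily close to $b_{1}$. Indeed, take any large $r^{\prime}$. Choose
$b^{\prime\prime}$ so that $t_{\gamma}>t_{m}(r^{\prime})$ on
$(b_{1},b^{\prime\prime}]$. Choose $n$ with
$2\pi n>\phi_{\gamma}(b^{\prime\prime})+C$, and then
$b^{\prime}\in(b_{1},b^{\prime\prime})$ with
$\phi_{\gamma}(b^{\prime})>2\pi n+C$. Finally, choose
$r^{\prime\prime}>r^{\prime}$ so that $t_{m}(r^{\prime\prime})>t_{\gamma}$ on
$[b^{\prime},b^{\prime\prime}]$. On the rectangle
$[r^{\prime},r^{\prime\prime}]\times[b^{\prime},b^{\prime\prime}]$, the first
function in (\ref{meet}) has opposite signs on one pair of opposite sides, and
the second on the other pair. By the Poincar\'{e}--Miranda theorem, two such
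continuous functions have a common zero.

For the collision at $r$, take
\begin{equation}
Ak_{+}+v_{-}=\lambda Ak_{-}+\lambda e^{\chi}v_{+}+p_{4}, \label{cycle}
\end{equation}
where $A$ is the energy of the photon in units of the mass of its partner. It
remains to check that $p_{4}$ is an admissible momentum. Consider first the
limit $b=b_{1}$, $r_{a}=\infty$, $\lambda=1$. Then
\[
E_{4}=0,\qquad L_{4}=-1,\qquad Y_{4}=2AY_{1}-|Y(v_{-})|-Y(v_{+}).
\]
Because $r>r_{1}$, one has $Y_{1}>0$ and can fix $A>0$ so that $Y_{4}=0$. By
(\ref{TV}), $p_{4}$ then has $E=V=0$ and $T=g/\sqrt{\Delta}>0$. It is timelike
and future-directed. This property is open, so it persists for some $\lambda>1$
and for all $(b,r_{a})$ close enough to the limit. Choose among these a solution
of (\ref{meet}).

After the collision (\ref{cycle}), the two particles meet again at $r$ with
momenta $\lambda Ak_{+}$ and $\lambda v_{-}$. This is the initial state
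multiplied by $\lambda$, so the cycle can be repeated. In the first collision,
replace the incident $v_{-}$ by its limit for $r_{a}=\infty$, which keeps
$p_{4}$ timelike. Then both incident particles come from infinity, and
$E_{\rm in}=1+A$. In the $N$th collision, merge the massive product with particle
4 and let the photon escape. The result is
\begin{equation}
\eta\geq\frac{A}{1+A}\,\lambda^{N}, \label{exp}
\end{equation}
which is unbounded. If decays are not admitted as reactions, one can add an
arbitrarily soft photon from infinity at each apocentre and include its momentum
in that of the emitted particle. The process resembles the black hole bomb
\cite{pt}, with gravity and the centrifugal barrier in place of the mirror.

These results are kinematic. They say nothing about fluxes, and the growth
(\ref{exp}) requires exact timing and lasts only while backreaction is
negligible. If the masses and energies of the particles are prescribed,
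eq.~(\ref{main}) remains an upper bound but need not be reached.

Thus, for test particles from infinity, (i) the limit for one collision is given
by (\ref{main}) and stays below $(2+\sqrt{3})^{2}$, and (ii) the limit for
finite sequences, which equals 1 for $a\leq M/\sqrt{2}$ \cite{cws}, is infinite
for every larger spin.

\end{document}
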